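# Synthetic Gauge Fields from Conical Intersections: A Time-Reversal Symmetric π-flux Dice Lattice with Six Flat Bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an optical flux lattice that realises the π-flux dice lattice with all six of its flat bands. Möller and Cooper obtained the dice geometry by raising barriers on the unwanted bonds of a two-state flux lattice. This gave two nearly flat bands, weakly split and with broken time-reversal symmetry. We remove these bonds by interference instead, using four internal states. At every lattice depth, time reversal is exact, the bands are exactly degenerate in pairs, and hopping across both diagonals of every plaquette vanishes. Fewer than four states cannot carry the required symmetries. For a deep scalar lattice with tunnelling energy $t$ and optical coupling $\mathcal V\gg t$, we derive the full dice spectrum from the continuum Hamiltonian and calculate its residual dispersion. The ratio of gap to bandwidth grows as $\mathcal V/t$, and at least as $(\mathcal V/t)^2$ after one amplitude is tuned. The coupling can be generated on the clock line of $^{171}$Yb.

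## 1. Introduction

At half a flux quantum per plaquette, destructive interference confines a particle on the dice lattice to a finite cage [1]. The spectrum consists of three degenerate pairs of flat bands, and time-reversal symmetry is preserved. Interactions then set the only energy scale within each pair, which makes the model a useful setting for correlated bosons [2] and fermions [3,4].

Möller and Cooper [5] proposed to realise it by adding scalar potentials to a two-state optical flux lattice [6]. They found numerically that the lowest two bands reach a flatness ratio (gap over width) of about 50 in a shallow lattice. However, tunnelling across the blocked bonds splits these bands and gives them Chern numbers $\pm1$ or $\pm3$. The higher bands do not reproduce the other two dice pairs. Their second scheme, with eight lasers that induce the hoppings, is formulated in the tight-binding approximation.

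Here we give a static continuum Hamiltonian, with finitely many Fourier components, that overcomes these defects. Its dressed states have a conical intersection at the centre of each plaquette. We prove three results.

1. At any depth, time reversal, the pairwise degeneracy and the absence of the unwanted bonds are exact (Theorem 1).
2. Four internal states are the minimum for the symmetries responsible (Proposition 2).
3. In a deep scalar lattice, all six dice bands emerge, with equal hub and rim weights in the lowest pair. If $t\sim e^{-S}$, their flatness ratios can be made to exceed $e^{\nu S}$ for any $\nu<2$ (Theorem 4).

Several ingredients have precedents. Béri and Cooper [7] used the same four-state coupling, with a real field, to obtain $\mathbb Z_2$ topological insulators. Hopping proportional to an overlap of local spinors is the double-exchange mechanism [8]. Geometric phases are known to quench tunnelling [9], and shaped wells in a magnetic field can cancel it [10]. Kramers degeneracy from projective symmetries at π flux is known in lattice models [11–13]. Sommer and Cooper [14] flatten Chern bands of flux lattices by tuning away the leading harmonics of the dispersion, an idea that we also use. To our knowledge, the construction below and its derivation of the complete dice spectrum are new.

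Section 2 fixes the geometry and section 3 introduces the flux lattice. Section 4 treats its exact symmetries. Section 5 reduces the continuum problem to a lattice model, whose bands are analysed in section 6. Section 7 describes a laser configuration, and section 8 concludes.

## 2. Background: The Fully Frustrated Dice Lattice

Take three in-plane vectors $\boldsymbol\kappa_\mu$ of length $\kappa=2\pi/(\sqrt3a)$ with zero sum. The points with $\boldsymbol\kappa_\mu\cdot\mathbf r=\pi l_\mu$, $l_\mu\in\mathbb Z$, form a triangular lattice $\mathcal L$ of spacing $a$. Its graph distance is $|i-j|=\frac12\sum_\mu|l_\mu(i)-l_\mu(j)|$.

The *hubs* form the sublattice $\Lambda$ on which $l_1\equiv l_2\equiv l_3 \pmod 3$. The other sites are *rims*. Deleting the rim–rim bonds leaves the dice lattice, whose rhombic plaquettes are centred at $\mathbf R/2$ for $\mathbf R\in\Lambda\setminus2\Lambda$.

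We also give each site a *class* $\alpha$. It is $0$ if all $l_\mu$ are even, and otherwise it is the index of the single even $l_\mu$. Neighbouring sites have different classes, and the hubs of class $0$ form $2\Lambda$.

The dice Hamiltonian $h_{\rm dice}$ has hub energy $\Delta$, rim energy $0$, and hoppings $-t_1s_{\mathbf Rj}$. The signs $s_{\mathbf Rj}$ multiply to $-1$ around each plaquette. The two paths between neighbouring hubs cancel, so the block $A$ from rims to hubs obeys $AA^\dagger=6t_1^2$. The spectrum is therefore $0$ and $\Delta/2\pm(\Delta^2/4+6t_1^2)^{1/2}$. The two outer levels have the orthonormal compact eigenstates

$$
w^\pm_{\mathbf R}=\cos\vartheta_\pm|\mathbf R\rangle+\frac{\sin\vartheta_\pm}{\sqrt6}\sum_{j\sim\mathbf R}s_{\mathbf Rj}|j\rangle,\qquad \sin^2\vartheta_++\sin^2\vartheta_-=1. \tag{1}
$$

The magnetic unit cell contains two hubs, so each of the three levels is a pair of bands.

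## 3. Removing Bonds by Interference

Consider two doublets of internal states. The Pauli matrices $\sigma_\mu$ act within the doublets and $\tau_\mu$ act between them. With $\mathbf q_\mu=(\boldsymbol\kappa_{\mu+1}-\boldsymbol\kappa_{\mu+2})/3$, our Hamiltonian is

$$
H=H_0+Y,\qquad H_0=\frac{\mathbf p^2}{2m}+UV_0(\mathbf r),\qquad Y=\mathcal V\,[X(\mathbf r)+bV_1(\mathbf r)]. \tag{2}
$$

The scalar lattices are $V_0=\sum_\mu\sin^2(\boldsymbol\kappa_\mu\cdot\mathbf r)$ and $V_1=\sum_\mu\cos^2(\mathbf q_\mu\cdot\mathbf r)$. The coupling is

$$
X=\sum_{\mu=1}^3c_\mu\,\sigma_\mu\Big(\tau_1\cos\frac{2\pi\mu}3+\tau_2\sin\frac{2\pi\mu}3\Big),\qquad c_\mu=\cos(\mathbf q_\mu\cdot\mathbf r)+\rho\cos(\boldsymbol\kappa_\mu\cdot\mathbf r). \tag{3}
$$

The basic scheme has $\rho=0$. The superlattice $V_1$, which equals $3$ on hubs and $3/4$ on rims, serves only to align their energies.

The structure of $X$ is clearest in terms of quaternions. Write an internal state as a $2\times2$ matrix $x$, with the orthonormal basis $e_0=1$, $e_\mu=-i\sigma_\mu$. Define

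$$
u=(e_1+e_2+e_3)/\sqrt3,\qquad \xi_\mu=\sqrt{3/2}\,\big(e_\mu-u/\sqrt3\big).
$$

The $\xi_\mu$ are coplanar unit vectors at $120^\circ$. For an imaginary quaternion $\xi$, the map $x\mapsto e_\mu x\xi$ is $-\sigma_\mu\otimes(\boldsymbol\xi\cdot\boldsymbol\sigma)^T$. After a constant rotation of $\boldsymbol\tau$, (3) therefore becomes

$$
X(\mathbf r)\,x=\sum_\mu c_\mu(\mathbf r)\,e_\mu\,x\,\xi_\mu . \tag{4}
$$

In this basis $H$ is **real**. Complex conjugation $\Theta$ is a time-reversal symmetry with $\Theta^2=+1$.

The operator

$$
X_0x=\sum_\mu e_\mu x\xi_\mu=\sqrt{3/2}\,\Big(\sum_\mu e_\mu xe_\mu-uxu\Big)
$$

has eigenvalue $-\sqrt6$ on $1$, eigenvalue $+\sqrt6$ on $u$, and eigenvalue $0$ on their orthogonal complement. On a site of class $\alpha$, the coefficient $c_\mu$ equals $(-1)^{l_\mu}$ times $1+\rho$ for a hub, or times $\rho-\frac12$ for a rim. Moreover, $(-1)^{l_\mu}e_\mu=e_\alpha e_\mu e_\alpha^{-1}$. For $0\le\rho<\frac12$, the local spectrum of $\mathcal VX$ is thus $\{-\Omega,0,0,\Omega\}$, with

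| site | $\Omega$ | lowest state $n_i$ | highest state |
|---|---|---|---|
| hub | $\Omega_H=\sqrt6\,\mathcal V(1+\rho)$ | $e_\alpha$ | $e_\alpha u$ |
| rim | $\Omega_R=\sqrt6\,\mathcal V(\frac12-\rho)$ | $e_\alpha u$ | $e_\alpha$ |

Since neighbours have different classes,

$$
|n_i\cdot n_j|=1/\sqrt3\quad\text{on hub–rim bonds},\qquad n_i\cdot n_j=0\quad\text{on rim–rim bonds}. \tag{5}
$$

The dice connectivity appears without any barrier on the unwanted bonds. We show next that this cancellation is exact.

## 4. Spin-Translation and Inversion Symmetries at Any Depth

For $\mathbf R\in\Lambda$ of class $\alpha$ we have $c_\mu(\mathbf r+\mathbf R)=(-1)^{l_\mu(\mathbf R)}c_\mu(\mathbf r)$. Hence $H$ commutes with

$$
(T_{\mathbf R}\psi)(\mathbf r)=e_\alpha\psi(\mathbf r-\mathbf R),\qquad (I\psi)(\mathbf r)=\psi(-\mathbf r).
$$

It also commutes with a threefold rotation $C$, combined with the cyclic permutation of $e_1,e_2,e_3$. All these operators are real and orthogonal. The inversion about a plaquette centre, $I_{\mathbf R}=T_{\mathbf R}I$, satisfies

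$$
I_{\mathbf R}^2=e_\alpha^2=-1\qquad(\mathbf R\in\Lambda\setminus2\Lambda). \tag{6}
$$

Equation (6) expresses the synthetic flux. For $\rho=0$, the eigenvalues of $X^2$ are $\sum_\mu c_\mu^2\pm(3\sum_{\mu<\nu}c_\mu^2c_\nu^2)^{1/2}$. The lowest dressed state is thus degenerate exactly where two $c_\mu$ vanish, which is at the plaquette centres. Continued halfway around such a point, a real dressed state $n$ becomes $\pm e_\alpha n$. After a full turn it becomes $-n$, so its Berry phase is $\pi$.

**Theorem 1.** *Let $h$ be a real self-adjoint operator commuting with $T_{\mathbf R}$, $I$ and $C$. This includes $H$ for any $U,\mathcal V,b,\rho$.*

*(a) For every real orbital $w$ and every $\mathbf R\in\Lambda\setminus2\Lambda$, we have $\langle w|h|I_{\mathbf R}w\rangle=0$.*

*(b) At each Bloch momentum of the superlattice $2\Lambda$, every level has multiplicity divisible by four. Over the magnetic Brillouin zone the bands are therefore degenerate in pairs. Every isolated group of bands has Chern number zero.*

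*(c) Let $w_i$, $i\in\mathcal L$, be real orthonormal orbitals that the symmetries permute up to signs. Hopping between neighbouring rims vanishes. Hopping between hubs vanishes unless their separation lies in $2\Lambda$. The on-site and nearest-neighbour terms form exactly a π-flux dice Hamiltonian, up to a constant.*

*Proof.* (a) By (6), $I_{\mathbf R}$ is real and antisymmetric. It commutes with the real symmetric operator $h$, so $hI_{\mathbf R}$ is antisymmetric. Its expectation value in a real state is zero.

(b) Write $\psi=e^{i\mathbf k\cdot\mathbf r}v$ with $v$ periodic under $2\Lambda$. For a basis $\mathbf R_1,\mathbf R_2$ of $\Lambda$, the two maps $v\mapsto e_\alpha v(\mathbf r-\mathbf R_{1,2})$ commute with the Bloch Hamiltonian. They anticommute with each other and square to $-1$.

The antiunitary symmetry $I\Theta$ preserves $\mathbf k$ and squares to $+1$. It commutes with both maps, because $v(\mathbf r+\mathbf R)=v(\mathbf r-\mathbf R)$. In any eigenspace, the vectors fixed by $I\Theta$ form a real space whose dimension is the multiplicity. The quaternions act on this space, so its dimension is divisible by four.

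Passing to the magnetic cell selects one eigenvalue $\pm i$ of the first map, which halves the multiplicity. The Chern number vanishes by time reversal.

(c) Each pair of sites in question is exchanged by an inversion (6), so (a) applies. Now consider a plaquette with hubs $i,i'$ and rims $j,j'$. Choose signs such that $w_{i'}=I_{\mathbf R}w_i$ and $w_{j'}=I_{\mathbf R}w_j$. Then $h_{i'j'}=h_{ij}$, while (6) gives $h_{i'j}=-h_{ij'}$. The product around the plaquette is $-h_{ij}^2h_{ij'}^2$, so the flux is $\pi$. Finally, the symmetries act transitively on hubs, on rims and on dice bonds. ∎

Parts (a) and (b) do not use $C$. They survive arbitrary errors in the amplitudes and temporal phases of the three terms in (3), which only change the vectors $\xi_\mu$.

These symmetries also fix the number of internal states. Let $I_0,\dots,I_3$ be the inversions about $0$, $\mathbf R_1/2$, $(\mathbf R_1+\mathbf R_2)/2$ and $\mathbf R_2/2$. In (2), as in the dice model itself, they obey

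$$
I_0^2=1,\qquad I_1^2=I_2^2=I_3^2=-1,\qquad I_0I_1I_2I_3=\pm1. \tag{7}
$$

**Proposition 2.** *Suppose that a Hamiltonian $\mathbf p^2/2m+V(\mathbf r)$, with a real $N\times N$ potential, realises (7) through inversions combined with constant real orthogonal matrices. Then $N\ge4$.*

*Proof.* A real matrix with square $-1$ has even size. For $N=2$, the only such orthogonal matrices are $\pm i\sigma_2$. The last relation in (7) then forces the matrix of $I_0$ to be $\pm i\sigma_2$ too, contradicting $I_0^2=1$. ∎

Thus no choice of scalar potentials can give these symmetries to a two-state flux lattice.

## 5. From the Continuum to a Tight-Binding Model

We now set $\kappa=1$ and $E_R=\hbar^2\kappa^2/2m=1$, and take $U\to\infty$. All estimates are uniform in $\mathcal V\le\mathcal V_{\max}$, $b\in[0,2]$ and $\rho\in[0,\frac25]$, with $\mathcal V_{\max}$ fixed. The letters $c,C$ denote positive constants. We define $t$ as one ninth of the exact width of the lowest band of $H_0$.

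We use two published facts about $-\nabla^2+UV$, for a smooth potential $V\geq0$ with a single nondegenerate zero, or one such zero per cell.

- The low eigenvalues, divided by $\sqrt U$, converge to those of the harmonic approximation. For a single well, the rescaled ground state converges to a Gaussian [15,16].
- In the periodic case the lowest band has width $e^{-S(1+o(1))}$, where $S$ is the least action $\int\sqrt{UV}\,|d\mathbf r|$ between distinct minima [16].

To find $S$, introduce for $\delta\ge0$ the distance

$$
d(\mathbf r,\mathbf r')=\sqrt{\frac{2U}3}\sum_\mu\left|\int_{\boldsymbol\kappa_\mu\cdot\mathbf r}^{\boldsymbol\kappa_\mu\cdot\mathbf r'}(|\sin\phi|-\delta)_+\,d\phi\right|.
$$

It obeys the triangle inequality and is constant on the disc of radius $\delta$ about each site. Since $|\sum_\mu a_\mu\boldsymbol\kappa_\mu|^2\le\frac32\sum_\mu a_\mu^2$, we have $|\nabla d|^2\le(1-\delta)^2UV_0$. Between sites, $d(\mathbf r_i,\mathbf r_j)=S_\delta|i-j|$, where $S_\delta/S_0\to1$ as $\delta\to0$. For $\delta=0$ this is a lower bound on the action, and the straight bond attains it. Hence

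$$
t=e^{-S(1+o(1))},\qquad S=S_0=4\sqrt{2U/3}. \tag{8}
$$

Fix $0<\varepsilon<1$ and put $\eta=t^{1-\varepsilon/4}$. Choose $\delta>0$ so small that $\lambda=e^{-S_\delta}$ satisfies $U^k\lambda=o(\eta)$ for every $k$.

**Lemma 3.** *The bands of $H$ that derive from the lowest band of $H_0$ have a real orthonormal basis with four functions per site. It transforms like the lattice states $|i\rangle\otimes x$ under the symmetries, and is continuous in $b$ and $\rho$. In this basis $H=D+K$, where $D=\bigoplus_iD_i$ and*

$$
D_i=E_0+Y(\mathbf r_i)+o(\mathcal V),\qquad K_{ii}=O(\eta^2),\qquad K_{ij}=O(\eta^{|i-j|})\quad(i\ne j).
$$

*For neighbours, $K_{ij}=-t\,(\mathbf 1+o(1))$. The lowest eigenvalue $\mathcal E_i$ of $D_i$ obeys $\partial_b\mathcal E_i=\mathcal V(V_1(\mathbf r_i)+o(1))$.*

The proof, in sections 5.1–5.4, adapts the interaction-matrix method [17,18] to a matrix potential.

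### 5.1 Single-well states

Let $\beta_j\ge0$ be identical smooth radial bumps, supported in the $\delta$-discs and positive at their centres. The potential $N_i=U\sum_{j\ne i}\beta_j$ fills every well except $i$. The scalar operator $H_0+N_i$ has a normalised ground state $f_i>0$ of energy $E_0=O(\sqrt U)$, below a gap of order $\sqrt U$.

Since $Y$ is bounded, $H+N_i$ has four eigenvalues near $E_0$. Let $\Pi_i$ be their projector, and define

$$
\Phi_ix=f_ix,\qquad \Psi_i=\Pi_i\Phi_i(\Phi_i^\dagger\Pi_i\Phi_i)^{-1/2},\qquad D_i=\Psi_i^\dagger(H+N_i)\Psi_i .
$$

Perturbation theory gives $\|\Psi_i-\Phi_i\|=O(\mathcal V/\sqrt U)$ and $D_i=E_0+\Phi_i^\dagger Y\Phi_i+O(\mathcal V^2/\sqrt U)$. As $f_i$ concentrates at $\mathbf r_i$, the stated form of $D_i$ follows. The formula for $\partial_b\mathcal E_i$ is then the Hellmann–Feynman theorem.

For one of these eigenfunctions $\psi$, with energy $E$, and any bounded Lipschitz function $g$,

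$$
\|\nabla(e^g\psi)\|^2+\big\langle e^g\psi,\,(UV_0+N_i+Y-E-|\nabla g|^2)\,e^g\psi\big\rangle=0 .
$$

Take $g=\min(d(\mathbf r_i,\cdot),n)$. In disc $i$ we have $g=0$, and the bracket is at least $-C\sqrt U$. Elsewhere the bracket is at least $cU$. Letting $n\to\infty$ gives

$$
\|e^{d(\mathbf r_i,\cdot)}\Psi_i\|\le C. \tag{9}
$$

### 5.2 The internal state is frozen under the barrier

Tunnelling depends on exponentially small tails, so we need the pointwise estimate

$$
\Psi_i(\mathbf r)=f_i(\mathbf r)\,(\mathbf 1+o(1))\qquad\text{uniformly for }|\mathbf r-\mathbf r_i|\le2a. \tag{10}
$$

Let $x$ be a real unit eigenvector of $D_i$, and put $\psi=\Psi_ix$ and $f=f_i$. Multiply both by the constant that makes $\max f=1$. Write $L=H_0+N_i-E_0=-\nabla^2+v$. Then $Lf=0$ and $L\psi=Z\psi$, where $\|Z(\mathbf r)\|\le z$ for a constant $z>0$.

Fix $s>0$, and set $\theta=sU^{-1/2}$ and $\mathbf y=U^{1/4}(\mathbf r-\mathbf r_i)$. We have $v\ge cU\min(|\mathbf r-\mathbf r_i|^2,1)-C\sqrt U$. So there is a $y_0$, independent of $U$, such that $\theta v\ge z$ for $|\mathbf y|\ge y_0$.

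In the variable $\mathbf y$, $f$ tends to a Gaussian and $\psi-fx\to0$ in $L^2$. Both solve equations with locally bounded coefficients, so interior elliptic estimates make the convergence locally uniform. Thus

$$
\omega=\sup_{|\mathbf y|\le y_0}|\psi/f-x|=o(1).
$$

Outside this core,

$$
Lf^{1-\theta}=\theta vf^{1-\theta}+\theta(1-\theta)|\nabla f|^2f^{-1-\theta}\ge zf^{1-\theta}.
$$

Kato's inequality gives $(L-z)|\psi|\le0$. In the exterior region $v>z$, and all functions vanish at infinity. The maximum principle therefore yields $|\psi|\le(1+\omega)f^{1-\theta}$. Applying Kato's inequality again,

$$
L|\psi-fx|\le z|\psi|\le L\big[(1+\omega)f^{1-\theta}-f\big].
$$

The maximum principle now gives $|\psi/f-x|\le(1+\omega)f^{-\theta}-1$.

Harnack's inequality, along a chain of balls of radius $U^{-1/2}$, shows that $f\ge e^{-C\sqrt U}$ for $|\mathbf r-\mathbf r_i|\le2a$. The error is therefore at most $e^{Cs}-1+o(1)$. Since $s$ is arbitrary, (10) follows.

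### 5.3 Nearest-neighbour hopping

Assemble the $\Psi_i$ into an operator $\Psi$ on $\ell^2(\mathcal L;\mathbb C^4)$, and the $B_i=N_i\Psi_i$ into an operator $B$. Then $H\Psi=\Psi D-B$. By (9) and the triangle inequality,

$$
\Psi_i^\dagger\Psi_j=O(\lambda^{|i-j|}),\quad \Psi_i^\dagger B_j=O(U\lambda^{|i-j|}),\quad \Psi_i^\dagger B_i=O(U\lambda^2),\quad B_i^\dagger B_j=O(U^2\lambda^{\max(2,|i-j|)}).
$$

Summing over sites gives $\Psi^\dagger\Psi=1+\Gamma$ with $\|\Gamma\|=O(\lambda)$, and $\|B\|=O(U\lambda)$.

Let $P$ project onto the bands in the lemma. They contain four states per site and lie below a gap of order $\sqrt U$. The remainder $\Psi_\perp=(1-P)\Psi$ solves $H\Psi_\perp-\Psi_\perp D=-(1-P)B$. The gap then implies $\|\Psi_\perp\|\le\|B\|$, so that

$$
M=\Psi^\dagger P\Psi=1+\Gamma+O(U^2\lambda^2).
$$

Our basis is the isometry $W=P\Psi M^{-1/2}$. Counting states at each Bloch momentum shows that its range is all of that of $P$. It is real, covariant and continuous by construction. Expanding,

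$$
W^\dagger HW=D+\tfrac12[\Gamma,D]-\Psi^\dagger B+O(\eta^2).
$$

The left side is Hermitian and the commutator is anti-Hermitian. Hence $K=-\frac12(\Psi^\dagger B+B^\dagger\Psi)+O(\eta^2)$, and in particular $K_{ii}=O(\eta^2)$.

For neighbours, the discs other than $i$ contribute $O(U\lambda^2)$ to $\Psi_i^\dagger B_j$. By (10),

$$
K_{ij}=-t_0(\mathbf 1+o(1))+O(\eta^2),\qquad t_0=U\int\beta_if_if_j .
$$

At $Y=0$ the same calculation gives a triangular-lattice band of width $9t_0+O(\eta^2)$. Since $\eta^2=o(t)$, we conclude that $t_0=t(1+o(1))$.

### 5.4 Longer hoppings

We use a Combes–Thomas argument [19]. Let $\zeta$ lie on a circle enclosing these bands, at distance of order $\sqrt U$ from the spectrum. Put $g=\min(d(\mathbf r_j,\cdot),d(\mathbf r_j,\mathbf r_i))$, and suppose that $e^g(H-\zeta)e^{-g}\varphi=F$. Pairing with $\varphi$ and taking the real part gives

$$
\|\nabla\varphi\|^2+\delta U\langle\varphi,V_0\varphi\rangle\le C\sqrt U\,(\|\varphi\|+\|F\|)^2 .
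$$

Let $\chi$ be a smooth periodic cutoff, supported in the discs and equal to one near the sites. The last inequality implies $\|(1-\chi)\varphi\|\le CU^{-1/4}(\|\varphi\|+\|F\|)$. Because $g$ is constant on each disc,

$$
(H-\zeta)\chi\varphi=\chi F-2\nabla\chi\cdot\nabla\varphi-(\nabla^2\chi)\varphi .
$$

So $\|\chi\varphi\|$ obeys the same bound, and therefore $\|\varphi\|\le C\|F\|$.

By (9), $\|e^g\Psi_j\|\le C$ and $\|e^{-g}\Psi_i\|\le C\lambda^{|i-j|}$. Integrating over $\zeta$ shows that the blocks of $M$ and of $\Psi^\dagger PH\Psi$ are $O(U\lambda^{|i-j|})$.

Finally, consider the submultiplicative norm $\sup_i\sum_j\|A_{ij}\|(U/\eta)^{|i-j|}$. In this norm $M-1$ is $o(1)$, so $M^{-1/2}$ is bounded, while $\Psi^\dagger PH\Psi$ is $O(U)$. Thus $K_{ij}=O(\eta^{|i-j|})$ for $i\ne j$, which completes the proof of Lemma 3. ∎

## 6. Quantitative Analysis of the Six Dice Bands

**Theorem 4.** *Fix $0<\varepsilon<1$, and let $U\to\infty$ with $\mathcal V\le\mathcal V_{\max}$ and $t/\mathcal V\to0$. For every $\rho\in[0,\frac25]$ there is a value $b=\frac{2\sqrt6}9(1+4\rho)+o(1)$ with the following properties.*

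*(a) The six lowest bands of (2) lie below a gap of order $\mathcal V$. They have a real Wannier basis, with one function per site, in which*

$$
H=\mathrm{const}+h_{\rm dice}+O(t^2/\mathcal V+t^{2-\varepsilon})
$$

*in operator norm, with $t_1=(t/\sqrt3)(1+o(1))$ and $\Delta=o(t)$. They form three exactly degenerate pairs, separated by gaps $\sqrt2\,t\,(1+o(1))$.*

*(b) The lower, middle and upper pairs have widths $(9+o(1))|J|$, $18|J|$ and $(9+o(1))|J|$, up to errors $O(t^3/\mathcal V^2+t^{3-\varepsilon}/\mathcal V)$. Here*

$$
J=\frac{t^2}{\mathcal V}\left[\frac{2-7\rho}{18\sqrt6\,(1+\rho)(1-2\rho)}+o(1)\right]+O(t^{2-\varepsilon}). \tag{11}
$$

*(c) If $\mathcal V=t^\gamma$ with fixed $0<\gamma<1$, there is a value $\rho=\frac27+o(1)$ at which all six bands have width $O(t^3/\mathcal V^2)$.*

*Proof.* (a) By Lemma 3 and the table in section 3, the hub and rim energies differ by

$$
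\mathcal E_H-\mathcal E_R=\mathcal V\big[\tfrac94b-\sqrt6(\tfrac12+2\rho)+o(1)\big].
$$

This difference is strictly increasing in $b$. It has a unique zero $b(\rho)\in[0,2]$, which is continuous in $\rho$. We choose this value and call the common energy $\mathcal E$.

Let $Q$ project onto the lowest eigenvectors $n_i+o(1)$ of the $D_i$. The symmetries permute these vectors up to signs. Put $G=(1-Q)(D-\mathcal E)^{-1}(1-Q)$. Since $\|K\|=O(t)\ll\mathcal V$, the Schrieffer–Wolff series [20] converges at each Bloch momentum. It preserves reality and the symmetries, and gives the low-energy Hamiltonian

$$
h=\mathcal E+QKQ-QKGKQ+O(t^3/\mathcal V^2).
$$

Let $K_n$ be the part of $K$ joining sites at graph distance $n$. Write $\delta E=t^3/\mathcal V^2+t^{3-\varepsilon}/\mathcal V$. By Lemma 3,

$$
h=h'+O(\delta E),\qquad h'=\mathcal E+Q(K_0+K_1+K_2)Q-QK_1GK_1Q .
$$

The operator $h'$ is real, has all the symmetries, and has range two. By Theorem 1(c),

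$$
h'=\mathrm{const}+h_{\rm dice}+h_2,
$$

where $h_2$ joins only sites at distance two. Both $\|h_2\|$ and $\Delta$ are $O(t^2/\mathcal V+\eta^2)=o(t)$. Equation (5) gives $t_1$, and the gaps are $\sqrt6\,t_1(1+o(1))$. The exact degeneracy follows from Theorem 1(b).

(b) Treat $h_2$ to first order within each flat level. The error is $O(\|h_2\|^2/t)=O(\delta E)$.

In the outer levels, $h_2$ can connect the states (1) only if their hubs are at graph distance at most four. By Theorem 1(a), the only hoppings left are those along $\pm2\mathbf R_\mu$, where $\mathbf R_{1,2,3}$ are shortest vectors of $\Lambda$ at $120^\circ$. These hubs are at distance exactly four, so only rim–rim entries of $h_2$ contribute. Define

$$
J=-\frac1{12}\sum_{i\sim0}\ \sum_{j\sim2\mathbf R}s_{0i}\,s_{2\mathbf R,j}\,(h_2)_{ij},
$$

which is the same for the three directions by rotation symmetry. Up to constants, the outer dispersions are

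$$
-4J\sin^2\vartheta_\pm\sum_\mu\cos(2\mathbf k\cdot\mathbf R_\mu),\qquad\sin^2\vartheta_\pm=\tfrac12+o(1).
$$

For the middle level, use the $12\times12$ Bloch matrix of the superlattice $2\Lambda$. The trace of $h_2(\mathbf k)$ vanishes, since $h_2$ joins no two equivalent sites. By Theorem 1(b), its projection onto each fourfold level is a multiple of the identity. The middle dispersion is therefore minus the sum of the outer two, namely $4J\sum_\mu\cos(2\mathbf k\cdot\mathbf R_\mu)$. The sum of cosines ranges over $[-\frac32,3]$, which gives the stated widths.

It remains to evaluate $J$. The term $K_2$ contributes $O(\eta^2)$. Up to $o(t^2/\mathcal V)$, the rest is $t^2\sum_kv_k\cdot G_kv_k'$, where $k$ is the intermediate site and

$$
G_k=\frac1{\Omega_k}\Big(1-|\text{lowest}\rangle\langle\text{lowest}|-\tfrac12|\text{highest}\rangle\langle\text{highest}|\Big).
$$

Here $v_k$ is the sum of $s_{0i}n_i/\sqrt{12}$ over the rims $i$ adjacent to both $k$ and the hub $0$. The vector $v_k'$ is defined likewise for the hub $2\mathbf R$. Both hubs have internal state $1$, so a rim of class $\beta$ contributes $-e_\beta u/\sqrt{12}$.

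Write $\mathbf R=\mathbf a_1+\mathbf a_2$, with bond vectors $\mathbf a_1,\mathbf a_2$ of classes $1$ and $2$. There are three intermediate sites.

- At the hub $k=\mathbf R$, of class $3$, we have $v_k=v_k'=-(e_1+e_2)u/\sqrt{12}$. Since $(e_1+e_2)u=(-2+e_1-e_2)/\sqrt3$, this vector is orthogonal to both $e_3$ and $e_3u$. It contributes $t^2/(6\Omega_H)$.
- At the rims $k=2\mathbf a_1$ and $2\mathbf a_2$, of class $0$, the two vectors are $-e_1u/\sqrt{12}$ and $-e_2u/\sqrt{12}$. They are orthogonal to each other and to the lowest state $u$. Each has overlap $1/6$ with the highest state $1$. Each of these sites contributes $-t^2/(72\Omega_R)$.

The total is $t^2[1/(6\Omega_H)-1/(36\Omega_R)]$, which is (11).

(c) Choose $\varepsilon<\gamma$. Then $\mathcal VJ/t^2$ converges uniformly to the rational function in (11), which changes sign at $\rho=\frac27$. Since $J$ is continuous in $\rho$, it vanishes exactly at some $\rho=\frac27+o(1)$. The remaining width is $O(\delta E)=O(t^3/\mathcal V^2)$. ∎

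These results determine how the flatness ratio $\mathcal F$ grows. In the basic scheme $\rho=0$, with $t\ll\mathcal V\le t^\gamma$, the lowest pair has

$$
\mathcal F=2\sqrt3\,\frac{\mathcal V}t\,(1+o(1)). \tag{12}
$$

For a fixed coupling, such as $\mathcal V=2E_R$, all three pairs have $\mathcal F\ge e^{(1-o(1))S}$. At the tuned point of part (c), all three have

$$
\mathcal F\ge c\,(\mathcal V/t)^2=e^{2(1-\gamma+o(1))S}. \tag{13}
$$

Throughout, the lowest compact states have half their weight on rims shared with their neighbours. The flatness therefore comes from caging, and these states keep the overlaps that generate the interaction physics of [2–4].

The leading term of (12) passes 50 at $\mathcal V\approx15\,t$ and is about 350 at $\mathcal V=100\,t$. These two figures are asymptotic estimates and are not bounds at a specified depth.

## 7. Realising the Lattice on a Clock Transition

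In $^{171}$Yb, the levels $^1S_0$ and $^3P_0$ are nuclear-spin doublets. Light at $\lambda_c=578$ nm, with complex amplitude $\mathbf E$, couples them through $\boldsymbol\sigma\cdot\mathbf E$ [7]. On resonance, (3) is produced by

$$
\mathbf E(\mathbf r)\propto\sum_\mu e^{2\pi i\mu/3}c_\mu(\mathbf r)\,\hat{\boldsymbol\pi}_\mu,\qquad\hat{\boldsymbol\pi}_\mu=\sqrt{2/3}\,\hat{\mathbf q}_\mu+\hat{\mathbf z}/\sqrt3 .
$$

The three polarisations $\hat{\boldsymbol\pi}_\mu$ are orthonormal. The time reversal with square $-1$ used in [7] requires a real field. The symmetry $\Theta$ used here allows any phases but requires zero detuning.

The geometry is simplest for $a=\lambda_c/\sqrt3$. The terms $\cos(\mathbf q_\mu\cdot\mathbf r)$ then come from three retro-reflected beams along $\hat{\mathbf q}_\mu/\sqrt3-\sqrt{2/3}\,\hat{\mathbf z}$. The optional terms $\cos(\boldsymbol\kappa_\mu\cdot\mathbf r)$ come from three in-plane standing waves. In both cases $\hat{\boldsymbol\pi}_\mu$ is transverse to the beam. For larger $a$, each standing wave can be replaced by two, tilted above and below the plane, which together produce any required polarisation in the plane.

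The six scalar standing waves, the same number as in [5], should be at a magic wavelength and held in register with the coupling beams. An error in $b$ mainly changes $\Delta$, and $h_{\rm dice}$ is flat for every $\Delta$. Detuning, Zeeman shifts and errors in polarisation or registration do break the symmetries of section 4. We have not analysed these effects or collisional losses from $^3P_0$.

## 8. Conclusions

A four-state flux lattice can carry the time-reversal and inversion symmetries of the fully frustrated dice lattice exactly, which is impossible with fewer states. These symmetries eliminate the unwanted bonds and the band splitting of [5] at every depth. In a deep scalar lattice they lead to all six dice bands, with flatness ratios that grow exponentially in $\sqrt U$. Tuning a single amplitude raises the guaranteed exponent from $S$ to nearly $2S$.

The cost is two additional internal states. Theorem 4 is also asymptotic, so it gives no flatness ratio for the shallow lattices studied numerically in [5]. In that regime Theorem 1 still applies, and the size of the remaining dispersion is an open quantitative question.
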